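\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{definition}[thm]{{\sc Definition}}
\newtheorem{remark}[thm]{{\sc Remark}}

\title[Gradient ranges and the homogeneous Monge--Amp\`ere equation]
{Gradient ranges of bump functions and non-convex solutions of the
homogeneous real Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every dimension the gradient range of a $C^1$ bump function
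is the closure of its interior. This was known in the plane, and in higher
dimensions for much smoother bumps. We also characterize the sets that occur:
they are the closures of the connected open neighborhoods of the origin that
have Sierpi\'nski's property S. The method is a conservation law for $C^1$
weak solutions of the homogeneous real Monge--Amp\`ere equation (HRMA), which
adapts an idea of Rubinstein and Zelditch to functions that are not convex. It
shows that the set on which such a solution touches one of its tangent planes
lies in the convex hull of its trace on the boundary. Finally, we show that a
solution in $n$ variables is ruled if its gradient has modulus of continuity
$o(r^{(n-2)/(n-1)})$. For $n=2$ this condition is vacuous, and the result is
Pogorelov's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the gradient image $\nabla v(\Omega)$ of a
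$C^1$ function $v$ on an open set $\Omega\subset\RR^n$. In the spirit of
Alexandrov and Pogorelov, we call $v$ a weak solution of the homogeneous real
Monge--Amp\`ere equation (HRMA), or simply {\it flat}, if
\begin{equation}
\label{HRMAEq}
|\nabla v(\Omega)|=0,
\end{equation}
where $|\cdot|$ is Lebesgue measure. We do not assume that $v$ is convex. For
$v\in C^2$, \eqref{HRMAEq} means $\det\nabla^2v=0$, and $\nabla v$ is then
constant along line segments \cite{HN}. For non-convex $C^1$ functions the
known arguments rely on the topology of the plane, or on the gradient image
being one-dimensional. For this reason a basic question on the gradient image
of a compactly supported function has remained open when $n\ge3$.

We answer this question and determine all the possible images. We then
describe the sets along which a flat function has a fixed tangent plane.
Lastly, under a H\"older condition, we show that these sets contain segments
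through each of their points. The common source of these results is a
conservation law that holds whenever the gradient image is small.

\subsection{Gradient ranges of bump functions}

A {\it bump} is a nonzero compactly supported function $v\in C^1(\RR^n)$. Its
{\it gradient range} is the compact set $\nabla v(\RR^n)$. The problem of
describing these sets was taken up by Azagra--Deville \cite{AD} and
Borwein--Fabian--Kortezov--Loewen \cite{BFKL}. Large classes of examples are
constructed in \cite{BFKL,Ga,FKK}. In the other direction, the central question
has been whether a gradient range must be the closure of its interior.

Gaspari \cite{Ga} proved this for $C^2$ bumps in the plane, and Rifford
\cite{Ri} for $C^{n+1}$ bumps on $\RR^n$. Kol\'a\v r--Kristensen \cite{KK}
treated planar bumps whose gradient has modulus of continuity $o(\sqrt r)$.
Under the same hypothesis on $\RR^n$, $n\ge 2$, they showed that nonempty
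relatively open subsets of the range have topological dimension at least two.
The planar $C^1$ case follows from a theorem of Korobkov \cite{K1}.

Recall that a subset of $\RR^n$ has {\it property S} if, for every $\eps>0$, it
is a finite union of connected sets of diameter less than $\eps$.

\begin{thm}
\label{BumpThm}
{\rm (Characterization of gradient ranges)}
Let $n\ge1$. A set $K\subset\RR^n$ is the gradient range of a $C^1$ bump if and
only if it is the closure of a connected open set that contains the origin and
has property S. In that case the interior of $K$ is such an open set.
\end{thm}

\begin{cor}
\label{BumpCor}
The gradient range of a $C^1$ bump on $\RR^n$ is the closure of its interior.
\end{cor}

The new part of Theorem \ref{BumpThm} is the necessity of the conditions. To
our knowledge, the connectedness of the interior and its property S are new
also for $n=2$. Sufficiency follows from the constructions in
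\cite{AD,BFKL,Ga,FKK}, and we include a short proof along their lines.

\subsection{A conservation law for the HRMA and contact sets}

For $x\in\Omega$ let
$$
\ell_x(y):=v(x)+\nabla v(x)\cdot(y-x)
$$
be the affine function tangent to $v$ at $x$. The {\it contact set} of an
affine function $\ell$ is the relatively closed set
$\Gamma(\ell):=\{y\in\Omega:\ell_y=\ell\}$. We write
$\Gamma_x:=\Gamma(\ell_x)$.

\begin{thm}
\label{HullThm}
{\rm (Contact sets of weak solutions)}
Let $v\in C^1(\Omega)$, let $U\Subset\Omega$ be open, and let $x\in U$. Let $C$
be the connected component of $x$ in $\Gamma_x\cap\overline U$.

\noindent
(i) If $\nabla v(\Omega)$ has empty interior, then $C$ meets $\del U$.

\noindent
(ii) If $v$ is flat, then $x\in\conv(C\cap\del U)$.
\end{thm}

For convex $v$, part (ii) is a classical property of Alexandrov solutions (see
\cite{RT}). For $n=2$ the theorem follows from \cite{Po,K1}.

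Our starting point is an observation of Rubinstein--Zelditch \cite[\S6]{RZ}.
They consider convex $C^1$ solutions of \eqref{HRMAEq} in space-time that are
strictly convex in space, with a fixed spatial gradient image. The full
gradient images $G(s)$ of the time slices must then coincide, since otherwise
they would sweep out a set of positive measure. Thus the smallness of the
gradient image is equivalent to a first-order conservation law. In their work
this is a Hamilton--Jacobi equation, whose characteristics are the orbits of
certain Moser maps. Convexity enters through the inverse of the spatial
gradient map.

That inverse is not available here. Instead we fix a slope $p$ and tilt the
function $v(x)-p\cdot x$ by multiples of an affine function $s$, which plays
the role of time. For almost every $p$ the tilted slopes spend no time in the
gradient image. Moser's path method \cite{Mo} then gives maps along which the
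tilted function is conserved up to an arbitrarily small error, and these maps
can be chosen to depend continuously on $p$ (Proposition \ref{MoserProp}). A
degree argument turns this into Theorem \ref{HullThm}, and a global version of
the same argument gives Theorem \ref{BumpThm}. Corollary \ref{BumpCor} already
follows from Theorem \ref{HullThm}, so we deduce it now.

\begin{proof}[Proof of Corollary \ref{BumpCor}]
Let $K=\nabla v(\RR^n)$. We may assume that $m:=\max v>0$ and that $v$ is
supported in the ball $B_R$. For $|p|<m/2R$, the maximum of $v(x)-p\cdot x$
over $\overline B_R$ is attained in $B_R$. Hence $0$ is an interior point of
$K$.

Now suppose $\nabla v(x)\ne0$, and let $V$ be any open neighborhood of
$\nabla v(x)$. Then $\Gamma_x$ is a compact subset of
$\Omega:=(\nabla v)^{-1}(V)$, so it lies in an open set $U\Subset\Omega$. By
Theorem \ref{HullThm} (i), $\nabla v(\Omega)=K\cap V$ has an interior point.
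\end{proof}

\subsection{Developability in higher dimensions}

Pogorelov \cite[Chapter IX]{Po} proved that flat $C^1$ surfaces in $\RR^3$ are
ruled. Korobkov extended this to planar functions whose gradient image has
empty interior \cite{K1}, and studied maps with one-dimensional gradient image
\cite{K2}. For non-convex solutions with a larger gradient image, the results
known to us require second derivatives, either classical \cite{HN} or in the
Sobolev sense \cite{JP}. The next theorem requires none.

\begin{thm}
\label{RuledThm}
{\rm (Developability)}
Let $n\ge2$ and let $v\in C^1(\Omega)$ be flat. Assume that, uniformly on
compact subsets of $\Omega$,
\begin{equation}
\label{ModulusEq}
|\nabla v(x)-\nabla v(y)|=o\big(|x-y|^{\frac{n-2}{n-1}}\big)
\quad\hbox{as }|x-y|\to0.
\end{equation}
Then every $x\in\Omega$ lies on an open segment on which $\nabla v$ is
constant. Moreover, either this segment can be taken to be a whole component of
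the intersection of a line with $\Omega$, or $x$ has a neighborhood in which
the restriction of $v$ to every hyperplane is flat.
\end{thm}

For $n=2$, \eqref{ModulusEq} holds for every $C^1$ function and the last
alternative says that $v$ is affine near $x$. Thus we recover Pogorelov's
theorem. For $n=3$ the theorem applies to $v\in C^{1,\alpha}$ with
$\alpha>1/2$. We do not know whether \eqref{ModulusEq} can be omitted for
$n\ge3$. It is not needed in Theorems \ref{BumpThm} and \ref{HullThm}.

\subsection{Organization}

Section \ref{HullSection} contains the conservation law and the proof of
Theorem \ref{HullThm}. Gradient ranges are characterized in Section
\ref{BumpSection}. In Section \ref{MinimaxSection} we construct a substitute
for the Legendre transform and use it to find small contact sets. These are
applied on hyperplane slices in Section \ref{RuledSection} to prove Theorem
\ref{RuledThm}.

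\section{Contact sets of weak solutions: Proof of Theorem \ref{HullThm}}
\label{HullSection}

\subsection{Tilted functions}

We first fix some notation that is used throughout. For $p\in\RR^n$ put
$$
f_p(x):=v(x)-p\cdot x.
$$
If the segment from $a$ to $y$ lies in $\Omega$, put
$$
p_a(y):=\int_0^1\nabla v(a+t(y-a))\,dt+(y-a).
$$
This is continuous in $(a,y)$, and $p_a(a)=\nabla v(a)$. By the fundamental
theorem of calculus,
\begin{equation}
\label{DropEq}
f_p(y)=f_p(a)-|y-a|^2\qquad\hbox{for }p=p_a(y).
\end{equation}

By a {\it $\delta$-partition} we mean a locally finite continuous partition of
unity $\{\chi_j\}_{j\ge1}$ on $\RR^n$ such that each set $\{\chi_j>0\}$ is
nonempty and has diameter at most $\delta$, and no point lies in more than
$n+1$ of these sets. The barycentric coordinates of a fine triangulation give
an example.

\subsection{Moser maps and the conservation law}

\begin{prop}
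\label{MoserProp}
Let $0\in U\Subset\Omega$ with $U$ open, and assume $v(0)=0$ and
$\nabla v(0)=0$. Let $s$ be an affine function with gradient $e$, $|e|\le1$,
such that $s(0)>0$ and $s<0$ on $\Gamma_0\cap\del U$. Assume that
\begin{equation}
\label{NullEq}
T_q:=\{t\in[0,1]:q-te\in\nabla v(\overline U)\}
\ \hbox{ is null for a dense set of }q\in\RR^n.
\end{equation}
Then there are $\lambda,r_0>0$ with the following property. For every $\eps>0$
there is a continuous map
$$
[0,\lambda]\times\overline B_\lambda\times\overline B_{r_0}\to U,
\qquad (t,p,y)\mapsto h^p_t(y),
$$
with $h^p_0(y)=y$ and
\begin{equation}
\label{ConservationEq}
\big|(f_p+ts)(h^p_t(y))-f_p(y)\big|\le\eps.
\end{equation}
\end{prop}

\begin{proof}
Let $R\ge1$ be a bound for $|x|$ and $|s(x)|$ on $\overline U$. There is
$\kappa\in(0,1)$ such that $\dist(0,\del U)>2\kappa$ and, for
$x\in\overline U$,
\begin{equation}
\label{CollarEq}
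s(x)\ge0,\quad |v(x)|\le\kappa,\quad \dist(x,\del U)\le\kappa
\quad\Longrightarrow\quad|\nabla v(x)|\ge2\kappa.
\end{equation}
Indeed, otherwise letting $\kappa\to0$ would produce a point of
$\Gamma_0\cap\del U$ with $s\ge0$. Put $\lambda:=\kappa^2/9R$. Choose
$r_0\in(0,\kappa)$ such that $s>0$ and $|v|\le\kappa/3$ on
$\overline B_{r_0}$. We may assume $\eps\le\kappa/3$.

Let $\delta:=\min\{\lambda,\eps/(4(n+1)R)\}$ and fix a $\delta$-partition. For
each $j$ choose $q_j$ with $\chi_j(q_j)>0$ and $T_{q_j}$ null, and set
$$
F_j(t,x):=f_{q_j}(x)+ts(x).
$$
Its spatial gradient $\nabla F_j=\nabla v-q_j+te$ has no zero on $\overline U$
when $t\in[0,1]\sm T_{q_j}$. Since $T_{q_j}$ is compact and null, there is a
continuous function $\theta_j:[0,1]\to[0,1]$ that vanishes near $T_{q_j}$ and
satisfies $\int_0^1(1-\theta_j)\,dt\le\delta$. The vector field
$Y_j^0:=\theta_j\nabla F_j/|\nabla F_j|^2$, taken to be zero where
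$\theta_j=0$, is continuous on $[0,1]\times\overline U$. Choose a smooth
compactly supported field $Y_j(t,x)$ such that on $[0,1]\times\overline U$
$$
|Y_j-Y_j^0|\le1/\kappa,\qquad |Y_j\cdot\nabla F_j-\theta_j|\le\delta.
$$

Given $p\in\overline B_\lambda$, divide $[0,\lambda]$ into consecutive
intervals $I_j(p)$ of length $\lambda\chi_j(p)$. Let $x(t)=h^p_t(y)$ be the
continuous curve with $x(0)=y$ and
\begin{equation}
\label{ODEEq}
\dot x=-s(x)\,Y_j(t,x)\qquad\hbox{on }I_j(p).
\end{equation}
The map $h$ is a composition of finitely many flows, whose initial and final
times depend continuously on $(t,p)$. Hence it is continuous. The right-hand
side of \eqref{ODEEq} vanishes on $\{s=0\}$, so $s(x(t))>0$ for all $t$.

As long as $x(t)$ stays in $\overline U$, we have on $I_j(p)$
$$
\Big|\frac d{dt}F_j(t,x(t))\Big|
=|s|\,|1-Y_j\cdot\nabla F_j|\le R(1-\theta_j+\delta).
$$
So $F_j(t,x(t))$ changes by at most $2R\delta$ over any subinterval of
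$I_j(p)$. When $\chi_j(p)>0$, the functions $F_j$ and $f_p+ts$ differ by at
most $R\delta$ on $\overline U$. At most $n+1$ of the intervals are nontrivial.
Therefore \eqref{ConservationEq} holds up to the first time, if any, at which
$x(t)$ reaches $\del U$.

It remains to show that there is no such time. Until then,
\eqref{ConservationEq} gives
$$
|v(x(t))|\le|v(y)|+3\lambda R+\eps\le\kappa.
$$
Also $|q_j|\le2\lambda$ whenever $\chi_j(p)>0$. By \eqref{CollarEq}, at times
when $\dist(x(t),\del U)\le\kappa$ we have
$|\nabla F_j|\ge2\kappa-3\lambda\ge\kappa$, and so $|\dot x|\le2R/\kappa$. The
curve starts at distance more than $\kappa$ from $\del U$. Reaching $\del U$
would thus take time at least $\kappa^2/2R>\lambda$.
\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Theorem \ref{HullThm}]
We first prove both statements with $\Gamma_x$ in place of $C$. After a
translation and subtraction of an affine function, $x=0$ and $\ell_0=0$.

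If (i) fails, take $s\equiv1$. The compact set $\nabla v(\overline U)$ is
nowhere dense and $T_q=\emptyset$ for $q$ outside it, so \eqref{NullEq} holds.
If (ii) fails, there is an affine function $s$ with $|\nabla s|=1$ that is
positive at $0$ and negative on the compact set $\Gamma_0\cap\del U$. Then
\eqref{NullEq} follows from \eqref{HRMAEq} and Fubini's theorem. In both cases
Proposition \ref{MoserProp} applies.

Choose $r\in(0,r_0]$ with $|p_0(y)|\le\lambda$ on $\overline B_r$. Then choose
$\eps<\min\{r^2,\lambda s(0)\}$, and set
$$
H_t(y):=h_t^{p_0(y)}(y),\qquad y\in\overline B_r,\quad t\in[0,\lambda].
$$
Note that $f_p(0)=0$ for every $p$. If $H_t(y)=0$, then \eqref{DropEq} and
\eqref{ConservationEq} give
$$
t\,s(0)+|y|^2\le\eps.
$$
Consequently $H_t$ has no zero on $\del B_r$, and $H_\lambda$ has no zero at
all. Since $H_0=\id$, this contradicts the homotopy invariance of the Brouwer
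degree.

To pass to $C$, write it as the intersection of a decreasing sequence of sets
$C_i$ that are open and closed in the compact set $\Gamma_x\cap\overline U$.
Let $U_i$ be the intersection of $U$ with an open neighborhood of $C_i$ whose
closure misses $(\Gamma_x\cap\overline U)\sm C_i$. Then
$\Gamma_x\cap\del U_i\subset C_i\cap\del U$. Applying the first part to $U_i$
shows that $C_i\cap\del U$ is nonempty in case (i), and has $x$ in its convex
hull in case (ii). Both properties pass to a decreasing intersection of compact
sets.
\end{proof}

\begin{remark}
{\rm
The function $v(y)-p\cdot(y-a)$ of $(y,p)$ is the one obtained by applying the
Legendre transform twice, and \eqref{DropEq} exhibits a descending disc at its
critical point. The degree argument may therefore be viewed as an elementary
counterpart of the inversion of the Fourier--Sato transform \cite{KS}. No
result from sheaf theory is used.
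}
\end{remark}

\section{Gradient ranges of bumps: Proof of Theorem \ref{BumpThm}}
\label{BumpSection}

\subsection{Necessity}

In this subsection $v$ is a bump supported in the open ball $B_R$,
$K=\nabla v(\RR^n)$, and $W$ is the interior of $K$. We saw in the proof of
Corollary \ref{BumpCor} that $B_{c_0}\subset W$ for some $c_0>0$. We repeat the
construction of Proposition \ref{MoserProp} with $s\equiv1$, using only slopes
outside $K$, and keep track of the component of $W$ that carries the degree.

\begin{definition}
An $\eps$-deformation is a continuous map
$[0,1]\times\RR^n\times\RR^n\to\RR^n$, $(t,p,x)\mapsto h^p_t(x)$, with
$h_0^p=\id$, such that for all $x$
\begin{align}
\label{DefOneEq}
f_p(h^p_t(x))&\le f_p(x)+\eps&&\hbox{for all $t$ and $p$},\\
\label{DefTwoEq}
f_p(h^p_1(x))&\le f_p(x)-1+\eps&&\hbox{for }p\notin W.
\end{align}
\end{definition}

\begin{lem}
\label{DeformationLemma}
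There is an $\eps$-deformation for every $\eps>0$.
\end{lem}

\begin{proof}
Let $q\notin K$. Then $f_q$ has no critical point, and $\nabla f_q=-q$ off the
support of $v$. By a partition of unity there is a smooth vector field $Y_q$
with $Y_q\cdot\nabla f_q\le-1$ everywhere and $Y_q=q/|q|^2$ outside $B_R$. Let
$\phi^q_t$ be its flow. Outside $B_R$ the speed is at most $1/c_0$. By
considering the first and last visits of a trajectory to $\overline B_R$, we
see that
$$
|\phi^q_t(x)-x|\le M:=2R+1/c_0\qquad\hbox{for }0\le t\le1.
$$
This bound does not depend on $q$. It follows that for $0\le t\le 1$,
\begin{equation}
\label{OneFlowEq}
f_p(\phi^q_t(x))\le f_p(x)-t+M|p-q|.
\end{equation}

Take a $\delta$-partition with $(n+1)M\delta\le\eps$. Let $J$ be the set of
indices $j$ for which $\{\chi_j>0\}$ contains a point outside $K$, and choose
such a point $q_j$. Define $h^p_t$ as the composition of the maps
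$\phi^{q_j}_{t\chi_j(p)}$, $j\in J$, in order of increasing $j$. It is
continuous by local finiteness. For each $p$ at most $n+1$ factors differ from
the identity, so \eqref{OneFlowEq} gives
$$
f_p(h^p_t(x))\le f_p(x)-t\sum_{j\in J}\chi_j(p)+\eps.
$$
If $p\notin W$, every neighborhood of $p$ contains points outside $K$, and the
sum equals $1$.
\end{proof}

\begin{prop}
\label{ComponentProp}
Let $V\subset\RR^n$ be open, and let $C\subset(\nabla v)^{-1}(V)$ be nonempty
and connected. Then there is a component $W'$ of $W\cap V$ such that
$\nabla v(C)\subset\overline{W'}$.
\end{prop}

\begin{proof}
Call a triple $(a,r,h)$ {\it admissible} if $0<r<1$,
$p_a(\overline B_r(a))\subset V$, and $h$ is an $\eps$-deformation for some
$\eps<r^2$. By Lemma \ref{DeformationLemma}, such triples exist for every
$a\in(\nabla v)^{-1}(V)$ and every small $r$. Given one, put
$$
H_t(y):=h_t^{p_a(y)}(y),\qquad y\in\overline B_r(a).
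$$
If $H_t(y)=a$, then $|y-a|^2\le\eps<r^2$ by \eqref{DropEq} and
\eqref{DefOneEq}. Thus $H_1$ has degree $1$ over $a$. If $H_1(y)=a$, then
moreover $p_a(y)\in W$, by \eqref{DropEq} and \eqref{DefTwoEq}.

The compact set $H_1^{-1}(a)$ is therefore covered by the disjoint open sets
$$
\{y\in B_r(a):p_a(y)\in W'\},\qquad W'\hbox{ a component of }W\cap V.
$$
Let $d(a,r,h;W')$ be the degree of $H_1$ over $a$ on the set corresponding to
$W'$. Only finitely many of these integers are nonzero, and their sum is $1$.

They are constant along any continuous path of admissible triples. Indeed, the
solutions of $H_1(y)=a$ over the whole path form a compact set, which
$p_a(y)$ maps continuously into $W\cap V$. The part that is mapped into $W'$ is
relatively open and closed, hence compact. So homotopy invariance of the degree
for varying domains applies (see \cite{De} for the properties of the degree).

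Any two $\eps$-deformations $h,\tilde h$ are joined by a path of
$2\eps$-deformations. It consists of the two families
$$
h^p_t\circ\tilde h^p_{\tau t}\quad\hbox{and}\quad
h^p_{\tau t}\circ\tilde h^p_t,\qquad0\le\tau\le1,
$$
which agree at $\tau=1$. Hence $d$ is independent of $h$ as long as
$\eps<r^2/2$. Taking $\eps$ small and varying $r$ and $a$, we see that this
common value $d(a;W')$ is independent of $r$ and locally constant in
$a\in(\nabla v)^{-1}(V)$.

Since $C$ is connected, there is a single $W'$ with $d(a;W')\ne0$ for all
$a\in C$. For such $a$, the set $p_a(B_r(a))$ meets $W'$ for every small $r$.
Letting $r\to0$ gives $\nabla v(a)\in\overline{W'}$.
\end{proof}

We can now prove that $W$ has the asserted properties. Proposition
\ref{ComponentProp} with $V=C=\RR^n$ gives a component $W'$ of $W$ with
$K=\overline{W'}$. Any other component would be an open subset of $K$ disjoint
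from $W'$, which is impossible. So $W$ is connected and $K=\overline W$.

Next, given $\eps>0$, cover $\overline B_R$ by finitely many balls $C_i$ such
that $\nabla v(C_i)$ lies in an open ball $V_i$ of diameter less than $\eps$.
Proposition \ref{ComponentProp} gives connected sets $W_i\subset W\cap V_i$
with $K\subset\bigcup_i\overline{W_i}$. The sets $W\cap\overline{W_i}$ cover
$W$ and have diameter less than $\eps$. Each is connected, since it lies
between $W_i$ and its closure. Thus $W$ has property S.

\subsection{Sufficiency}

As in \cite{AD,BFKL}, we repeatedly insert small bumps into balls on which the
function is affine.

\begin{lem}
\label{InsertLemma}
Let $V\subset\RR^n$ be open and connected, let $P,Q\in V$, and let $B$ be a
ball. There is $b\in C^\infty_c(B)$ such that $P+\nabla b$ takes its values in
$V$ and equals $Q$ on some ball contained in $B$.
\end{lem}

\begin{proof}
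Fix $P$. The set of $Q$ for which $b$ exists contains $P$. Suppose it contains
$Q$, with $P+\nabla b=Q$ on $B_\rho(z)\subset B$. Fix
$\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and add to $b$ the function
$$
\zeta\big((x-z)/\rho\big)\,(Q'-Q)\cdot(x-z).
$$
Its gradient is bounded by $c|Q'-Q|$, where $c$ depends only on $\zeta$. So the
set also contains every $Q'$ with $c|Q'-Q|<\dist(Q,\RR^n\sm V)$. It is
therefore open and closed in $V$.
\end{proof}

Let $W\ni0$ be open and connected, with property S. Put $\calW_0:=\{W\}$. For
$j\ge1$ let $\calW_j$ be a finite cover of $W$ by nonempty connected open
subsets of diameter less than $2^{-j}$. Such a cover is obtained by slightly
thickening, within $W$, the sets given by property S.

We construct $v_j\in C_c^\infty(B_1)$ with $\nabla v_j(\RR^n)\subset W$ such
that, for each $V\in\calW_j$, there is a ball in $B_1$ on which $\nabla v_j$ is
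a constant belonging to $V$. Start with $v_0=0$. Given $v_j$, choose for each
$V'\in\calW_{j+1}$ a set $V\in\calW_j$ that meets it, a point $Q\in V\cap V'$,
and a small ball inside the ball associated with $V$. Take these finitely many
small balls to be disjoint, and obtain $v_{j+1}$ by adding on each of them the
function given by Lemma \ref{InsertLemma}.

For $j\ge1$ we have $|\nabla v_{j+1}-\nabla v_j|\le2^{-j}$. Hence $v_j$
converges in $C^1$ to a compactly supported function $v$. The set
$\nabla v(\RR^n)$ is compact and contained in $\overline W$. It is dense in
$\overline W$, because $\nabla v_j(\RR^n)$ meets every member of $\calW_j$. So
$\nabla v(\RR^n)=\overline W$, and the proof of Theorem \ref{BumpThm} is
complete.

\section{A minimax Legendre transform}
\label{MinimaxSection}

The aim of this section is to show that a function which is {\it not} flat, and
whose gradient is sufficiently H\"older continuous, has tangent planes with
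small contact sets. The result will be applied to restrictions to hyperplanes,
so we work with a $C^1$ function $w$ of $k\ge1$ variables. In this section
$f_p$, $p_a$ and $\Gamma_y$ refer to $w$.

\subsection{Lipschitz families of tangent planes}

For a strictly convex function, $\min f_p$ is minus the Legendre transform. In
general we replace the minimum by a minimax value. The use of such values as
Lipschitz selections of critical values is due to Chaperon, Sikorav and Viterbo
\cite{Ch,V}. The point here is that a nontrivial minimax value always exists.

\begin{prop}
\label{SheetProp}
Let $w$ be $C^1$ near $\overline B_\rho\subset\RR^k$, with $w(0)=0$,
$\nabla w(0)=0$, and $\nabla w\ne0$ on $\del B_\rho$. Then there are an open
ball $V\subset\RR^k$ and a $\rho$-Lipschitz function $c:V\to\RR$ such that, for
each $p\in V$, the function $x\mapsto c(p)+p\cdot x$ is tangent to $w$ at a
point of $B_\rho$.
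\end{prop}

\begin{proof}
Choose $\rho'\in(0,\rho)$ and $\kappa>0$ with $|\nabla w|\ge5\kappa$ for
$\rho'\le|x|\le\rho$. Choose $\eta>0$ with $(3k+9)\eta<\kappa(\rho-\rho')$, and
put
$$
\psi:=w+\kappa\max\{|x|-\rho',0\},\qquad
N_j:=\{x\in\overline B_\rho:\psi(x)\le(3j+6)\eta\},\quad-1\le j\le k.
$$
Then $w<-3\eta$ on $N_j\cap\del B_\rho$. We consider only slopes with
$|p|<\eta/\rho$. For these, $|p|<\kappa$ and $|f_p-w|<\eta$ on
$\overline B_\rho$.

We first check that the usual deformation lemma \cite{Wi} holds inside $N_j$,
$0\le j\le k$. Suppose that $c\in[-\eta,(3j+4)\eta]$ is not a critical value of
$f_p$ on $\overline B_\rho$. For small $\gamma\in(0,\eta/2)$, the band
$\{|f_p-c|\le2\gamma\}$ contains no critical point. On it choose a smooth field
$Y$ with $|Y|\le1$ and $Y\cdot\nabla f_p\le-\frac12|\nabla f_p|$. Multiply $Y$
by a nonnegative Lipschitz cutoff that vanishes off the band and equals $1$
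where $|f_p-c|\le\gamma$.

The resulting forward flow preserves $N_j$. Indeed, on the band
$-3\eta<w<(3j+6)\eta$. So a moving point of $N_j$ is not on $\del B_\rho$, and
satisfies $\psi<(3j+6)\eta$ if $|x|\le\rho'$. If $|x|>\rho'$, then
$$
Y\cdot\nabla\psi\le Y\cdot\nabla f_p+|p|+\kappa\le0.
$$
The flow fixes $\{f_p\le c-2\gamma\}$, and in finite time it carries
$N_j\cap\{f_p\le c+\gamma\}$ into $\{f_p\le c-\gamma\}$.

Now suppose the proposition is false. Choose $r\in(0,\rho')$ with $r^2<\eta$,
$\overline B_r\subset N_{-1}$, and $|p_0(y)|<\eta/\rho$ on $\overline B_r$. Let
$\eps:=r^2/(3k+4)$. Triangulate $\overline B_r$, with $\del B_r$ as a
subcomplex, so finely that $p_0$ oscillates by at most $\eps/\rho$ on each
simplex. Let $\Sigma_j$ be the union of $\del B_r$ and the $j$-skeleton. We
construct continuous maps $X_j:\overline B_r\to N_j$, $-1\le j\le k$, equal to
the identity on $\del B_r$, with
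\begin{equation}
\label{SkeletonEq}
f_{p_0(y)}(X_j(y))\le-r^2+3(j+1)\eps,\qquad y\in\Sigma_j.
\end{equation}
By \eqref{DropEq} we may take $X_{-1}=\id$.

Given $X_{j-1}$, let $\Delta\not\subset\del B_r$ be a $j$-simplex, and fix
$q\in p_0(\Delta)$. On $\del\Delta$, which is empty if $j=0$, we have
$$
f_q\circ X_{j-1}\le m:=-r^2+(3j+1)\eps.
$$
Define
$$
c(p):=\inf_g\max_\Delta f_p\circ g,
$$
where $g$ ranges over the maps $\Delta\to N_j$ that are homotopic in $N_j$ to
$X_{j-1}|_\Delta$ relative to $\del\Delta$. This class does not depend on $p$,
so $c$ is $\rho$-Lipschitz. Taking $g=X_{j-1}|_\Delta$ gives
$c(p)\le(3j+4)\eta$.

Suppose $c(q)>m$. Then for $p$ in a small ball around $q$, $c(p)$ exceeds both
$-\eta$ and all values of $f_p\circ X_{j-1}$ on $\del\Delta$. If $c(p)$ were
not a critical value of $f_p$, the deformation above would push a nearly
optimal $g$ below the level $c(p)$ while fixing $g|_{\del\Delta}$. So $c(p)$ is
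a critical value. It is attained in $B_\rho$, since $\nabla f_p\ne0$ on
$\del B_\rho$. This is the conclusion of the proposition, which we assumed to
be false.

Hence $c(q)\le m$, and some $g$ in the class satisfies
$f_q\circ g\le m+\eps$. Then $f_{p_0(y)}(g(y))\le m+2\eps$ on $\Delta$, which
is the bound in \eqref{SkeletonEq}. Doing this for every $\Delta$ and using the
homotopy extension property gives $X_j$.

Finally, $f_{p_0(y)}(X_k(y))<0$ on all of $\overline B_r$, whereas $f_p(0)=0$
for every $p$. So $X_k$ omits $0$ and is the identity on $\del B_r$,
contradicting Brouwer's theorem.
\end{proof}

\subsection{Small contact sets}

The next lemma rests on two covering estimates of Morse--Sard type. It is the
only place where a modulus of continuity is used.

\begin{lem}
\label{SmallLemma}
Let $w\in C^1(\Omega')$, with $\Omega'\subset\RR^k$ open, and assume that on
compact sets $\nabla w$ has modulus of continuity $o(r^{1-1/k})$. Let
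$D\subset\Omega'$ be open with $|\nabla w(D)|>0$, let $L\subset\Omega'$ be
compact, and let $\eps>0$. Then there is $y\in D$ such that $w$ is flat in no
neighborhood of $y$, and $\Gamma_y\cap L\subset B_\eps(y)$.
\end{lem}

\begin{proof}
Choose an open ball $B\Subset D$ with $|\nabla w(B)|>0$. Let $\omega$ be the
modulus of continuity of $\nabla w$ on a compact neighborhood of
$\overline B\cup L$, so that
\begin{equation}
\label{SardEq}
r^{1-k}\omega(r)^k\to0\qquad\hbox{as }r\to0.
\end{equation}
Cover $\overline B$ by $O(r^{-k})$ closed balls of radius $r$ centered in
$\overline B$. Let $\nu_r(p)$ be the number of these balls on which $\nabla w$
takes the value $p$. Then
$$
\int_{\RR^k}r\,\nu_r(p)\,dp=O(r^{1-k}\omega(r)^k).
$$
By \eqref{SardEq} and Fatou's lemma, for almost every $p$ the set
$B\cap(\nabla w)^{-1}(p)$ has one-dimensional Hausdorff measure zero. Choose a
point of $B$ lying in such a fiber. After normalization this point is $0$, with
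$w(0)=0$ and $\nabla w(0)=0$. Almost every small sphere about $0$ misses the
fiber. Thus Proposition \ref{SheetProp} applies for some $\rho<\eps/3$ with
$\overline B_\rho\subset B$. Let $V$ and $c$ be as given there, and let
$y(p)\in B_\rho$ be a point of tangency.

Let $E$ be the set of $p\in V$ for which $c(p)+p\cdot x$ is also tangent to $w$
at a point of $L':=L\sm B_{2\rho}$. We claim that $E$ is null. Cover $L'$ by
$O(r^{-k})$ balls $B_r(b_i)$ with $b_i\in L'$. Tangency at a point of
$B_r(b_i)$ implies
\begin{equation}
\label{SlabEq}
|p-\nabla w(b_i)|\le\omega(r),\qquad
|c(p)+p\cdot b_i-w(b_i)|\le r\,\omega(r).
\end{equation}
Along lines in $V$ in the direction of $b_i$, the function $c(p)+p\cdot b_i$
increases at a rate of at least $|b_i|-\rho\ge\rho$. By Fubini's theorem, the
set defined by \eqref{SlabEq} has measure
$O(\rho^{-1}r\,\omega(r)^k)$. Summing over $i$ and using \eqref{SardEq} proves
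the claim.

The points near which $w$ is flat form an open set, and its gradient image is
null by a countable covering. Choose $p\in V$ outside this image and outside
$E$. Then $y=y(p)$ has the required properties, since
$\Gamma_y\cap L\subset B_{2\rho}\subset B_\eps(y)$.
\end{proof}

\section{Developability: Proof of Theorem \ref{RuledThm}}
\label{RuledSection}

We argue by induction on $n$. For $n=1$ a flat function is locally affine, so
the first assertion of the theorem holds with no further hypothesis. Now let
$n\ge2$ and let $v$ be as in the theorem. The restriction of $v$ to a
hyperplane satisfies the regularity hypothesis of Lemma \ref{SmallLemma} with
$k=n-1$, and also the weaker one needed for the induction.

For a hyperplane $A$, let $S_A$ be the set of $y\in A\cap\Omega$ such that
$v|_A$ is flat in no neighborhood of $y$ in $A$. Let $S$ be the closure in
$\Omega$ of $\bigcup_AS_A$.

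\begin{lem}
\label{AlternativeLemma}
Let $y\in\Omega$. For almost every hyperplane $A$ through $y$, either
$y\in S_A$, or $\Gamma_y\cap A$ contains an open segment through $y$.
\end{lem}

\begin{proof}
By \eqref{HRMAEq} and integration in polar coordinates, the set
$\{t\in\RR:\nabla v(y)+te\in\nabla v(\Omega)\}$ is null for almost every unit
vector $e$. Let $A$ be orthogonal to such an $e$, and suppose $y\notin S_A$. By
induction there is an open segment in $A$ through $y$ on which the gradient of
$v|_A$ is constant. On it, $\nabla v=\nabla v(y)+te$ for a continuous function
$t$ with null range. Hence $t\equiv0$, and the segment lies in $\Gamma_y$.
\end{proof}

If $x\notin S$, Lemma \ref{AlternativeLemma} gives a segment through $x$, and
the restriction of $v$ to every hyperplane is flat in $\Omega\sm S$. It remains
to show that through each $x\in S$ there is a line whose component in $\Omega$
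through $x$ lies in $\Gamma_x$.

\subsection{Short rulings}

Call $y\in\Omega$ {\it regular} if, for some closed ball in $\Omega$ centered
at $y$, the intersection of $\Gamma_y$ with the ball is a diameter. By Lemma
\ref{AlternativeLemma}, a regular point $y$ belongs to $S_A$ for almost every
hyperplane $A$ through $y$. In particular it belongs to $S$.

\begin{lem}
\label{RegularLemma}
The regular points are dense in $S$.
\end{lem}

\begin{proof}
Let $B\Subset\Omega$ be an open ball centered at a point of some $S_A$. We find
a regular point in $B$. Use Euclidean coordinates in $\RR^{n-1}\times\RR$, with
last coordinate $s$, such that $A=A_0$, where $A_s:=\RR^{n-1}\times\{s\}$.

By Lemma \ref{SmallLemma} there are $y_0\in S_A$ and an open disc
$D\times\{0\}\Subset B$ centered at $y_0$ whose relative boundary misses
$\Gamma_{y_0}$. For small $\delta>0$, the cylinder
$\overline D\times[-\delta,\delta]$ lies in $B$, and $\Gamma_{y_0}$ misses its
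side $\del D\times[-\delta,\delta]$. Let $\calO$ be the set of affine functions
whose contact sets miss this side. It is open, being the complement of a
compact set. For $|s|<\delta$ put
$$
G(s):=\{\ell_y:y\in\overline D\times\{s\}\}\cap\calO,
$$
which is closed in $\calO$. We claim that
\begin{equation}
\label{GEq}
G(s)=G(0)\qquad\hbox{for }|s|<\delta.
\end{equation}
This is the non-convex counterpart of \cite[Lemma 6.1]{RZ}. Let
$\ell\in G(s)$ and $s<s'<\delta$. Apply Theorem \ref{HullThm} (ii) in
$D\times(-\delta,s')$ to a contact point at height $s$. There are no contact
points on the side, and the point is not in the convex hull of the bottom. So
there is a contact point on the top, that is, $\ell\in G(s')$. For $s'<s$ use
$D\times(s',\delta)$ instead. This proves \eqref{GEq}.

Write $G:=G(0)$, and let $\pi(\ell)$ consist of the first $n-1$ components of
$\nabla\ell$. Let $G'$ be the set of $\ell\in G$ all of whose open
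neighborhoods in $G$ have $\pi$-image of positive measure. It is closed in $G$,
hence locally compact. It contains every $\ell_y\in\calO$ with
$y\in S_{A_s}\cap(D\times\{s\})$ and $|s|<\delta$. In particular it contains
$\ell_{y_0}$.

For fixed $s$ and $j\ge1$, consider
$$
\big\{\ell\in G':
\diam\big(\Gamma(\ell)\cap(\overline D\times\{s\})\big)<1/j\big\}.
$$
By compactness of $\overline D$, this set is open in $G'$. It is also dense.
Indeed, suppose an open set $\calO'\subset\calO$ meets $G'$. By \eqref{GEq},
the gradient of $v|_{A_s}$ maps the relatively open set
$\{y\in D\times\{s\}:\ell_y\in\calO'\}$ onto $\pi(G\cap\calO')$, which has
positive measure. Lemma \ref{SmallLemma} gives a point $y\in S_{A_s}$ in this
open set whose contact set in $\overline D\times\{s\}$ has diameter less than
$1/j$, and $\ell_y\in G'\cap\calO'$.

By Baire's theorem, some $\ell\in G'$ has exactly one contact point in each of
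the two discs $\overline D\times\{\pm\delta/2\}$. By Theorem \ref{HullThm}
(ii), its contact set in $D\times(-\delta/2,\delta/2)$ lies on the segment
joining these two points. By \eqref{GEq} it meets every height, so it is the
whole open segment. The midpoint is regular.
\end{proof}

\subsection{Prolongation of the rulings}

For closed balls $B,B',B''\subset\Omega$ with rational centers and radii, let
$T(B,B',B'')$ be the set of $x\in S$ such that $\Gamma_x\cap B$ contains a
compact connected set meeting both $B'$ and $B''$. Hausdorff limits of compact
connected sets are connected, and $\ell_x$ depends continuously on $x$. So each
of these countably many sets is closed in $S$. Call $x\in S$ {\it generic} if
it lies on the boundary, relative to $S$, of none of them. By Baire's theorem,
generic points are dense in $S$.

\begin{lem}
\label{RayLemma}
Let $x$ be generic, and let $\sigma$ be an open ray issuing from $x$. Then
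$\Gamma_x\cap\sigma$ is a union of components of $\Omega\cap\sigma$.
\end{lem}

\begin{proof}
The set $\Gamma_x\cap\sigma$ is closed in $\Omega\cap\sigma$, so we need only
show that it is open. Let $b\in\Gamma_x\cap\sigma$. Choose a rational closed
ball $B\subset\Omega\sm\{x\}$ with $b$ in its interior, and let $C$ be the
component of $b$ in $\Gamma_x\cap B$. By Theorem \ref{HullThm} (ii),
$b\in\conv(C\cap\del B)$. It therefore suffices to show that
$C\subset\sigma$, for then $C$ is a segment with $b$ in its interior.

Suppose there is $b'\in C\sm\sigma$. Some hyperplane through $x$ strictly
separates $b$ from $b'$. It also strictly separates small rational closed balls
$B'\ni b$ and $B''\ni b'$. Then $x\in T:=T(B,B',B'')$, and since $x$ is
generic, $T$ contains a neighborhood of $x$ in $S$.

By Lemma \ref{RegularLemma} there is a regular point $y$ as close to $x$ as we
wish. Almost every hyperplane $A$ through $y$ satisfies $y\in S_A$, and we
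choose one that still strictly separates $B'$ from $B''$. Apply Lemma
\ref{SmallLemma} to $v|_A$, with $L=A\cap B$ and with $D$ a small neighborhood
of $y$ in $A$. We obtain $y'\in S_A$, so close to $x$ that $y'\in T$, with
$$
\Gamma_{y'}\cap A\cap B=\emptyset.
$$
But a connected subset of $\Gamma_{y'}\cap B$ that meets $B'$ and $B''$ must
meet $A$. This contradiction proves the lemma.
\end{proof}

Now let $y$ be regular, and let $\Gamma_y\cap\overline B_\rho(y)$ be the
diameter with endpoints $z_\pm$. Choose generic points $x_i\to y$. The sets
$\Gamma_{x_i}\cap\del B_\rho(y)$ can accumulate only at $z_+$ and $z_-$. By
Theorem \ref{HullThm} (ii) their convex hulls contain $x_i$. Hence they contain
points $z^i_+\to z_+$ and $z^i_-\to z_-$. By Lemma \ref{RayLemma}, the rays
from $x_i$ through $z^i_\pm$ lie in $\Gamma_{x_i}$ until they first leave
$\Omega$. Letting $i\to\infty$, we find that $\Gamma_y$ contains every compact
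subsegment of the line through $z_\pm$ that contains $y$ and lies in $\Omega$.

Finally, any $x\in S$ is a limit of regular points, by Lemma
\ref{RegularLemma}. Along a subsequence their lines converge to a line through
$x$. By continuity of $y\mapsto\ell_y$, the component through $x$ of the
intersection of this line with $\Omega$ lies in $\Gamma_x$. This completes the
induction and the proof of Theorem \ref{RuledThm}.

\end{document}
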